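\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\P{\mathbb{P}}
\def\OO{\mathcal{O}}
\def\SS{\mathrm{S}}
\def\lct{\mathrm{lct}}
\def\vol{\mathrm{vol}}
\def\ord{\mathrm{ord}}
\def\mult{\mathrm{mult}}
\def\qlin{\sim_{\Q}}
\def\le{\leqslant}
\def\ge{\geqslant}

\title{On the constant in Tian's criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct smooth K-unstable Fano varieties acted on by the symmetric group $\SS_3$ whose equivariant $\alpha$-invariants tend to $1$. Hence the number $n/(n+1)$ in Tian's criterion cannot be replaced by a constant smaller than~$1$, even for manifolds with a symmetry group of order six. The main tool transfers log canonical thresholds and instability from polarized manifolds to anticanonically polarized ones.
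\end{abstract}

\maketitle
\tableofcontents

The ground field is $\C$. Varieties are irreducible and projective.

\section{Introduction}
\label{section:intro}

Let $X$ be a normal variety with log canonical singularities, let $G$ be a finite group acting on $X$, and let $L$ be a big $\Q$-Cartier $\Q$-divisor whose class is $G$-invariant.

\begin{definition}
\label{definition:lct}
The global log canonical threshold of $(X,L,G)$ is
$$
\lct(X,L,G)=\sup\left\{\lambda\in\Q\ \left|\ \aligned
&(X,\lambda D)\ \text{is log canonical for all effective}\\
&\text{$G$-invariant $\Q$-divisors}\ D\qlin L
\endaligned\right.\right\}.
$$
If $X$ is a Fano variety, we put $\alpha_G(X)=\lct(X,-K_X,G)$. We omit $G$ from the notation when it is trivial.
\end{definition}

For a smooth Fano variety, $\alpha_G(X)$ equals the invariant that Tian defined analytically in \cite{Ti87} (see \cite[Theorem~A.3]{ChSh08}). Its main application is the following.

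\begin{theorem}[\cite{Ti87}]
\label{theorem:Tian}
A smooth $n$-dimensional Fano variety $X$ with $\alpha_G(X)>n/(n+1)$ carries a K\"ahler--Einstein metric.
\end{theorem}

A hypothesis that does not involve the dimension appears in

\begin{theorem}[\cite{Rub08}]
\label{theorem:Rubinstein}
On a smooth Fano variety $X$ with $\alpha_G(X)>1$, the K\"ahler--Ricci iteration started at any $G$-invariant K\"ahler form in $\mathrm{c}_1(X)$ converges smoothly to a K\"ahler--Einstein form.
\end{theorem}

Theorem~\ref{theorem:Rubinstein} led Cheltsov and Shramov \cite{ChSh11} to study the inequality $\alpha_G(\P^n)>1$. They related it to exceptional singularities in the sense of Shokurov, and they listed the groups that satisfy it for $n\le 4$. The lists are short, so one would like to know whether a weaker hypothesis is enough.

\begin{question}
\label{question:constant}
Fix a finite group $G$. Is there a number $c<1$, possibly depending on $G$, such that every smooth Fano variety $X$ with $\alpha_G(X)>c$ is K\"ahler--Einstein?
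\end{question}

Theorem~\ref{theorem:Tian} has an algebraic version for singular varieties \cite{OdSa12}, and that version is sharp. Liu and Zhuang \cite{LiZh22} found singular Fano varieties with $\alpha=n/(n+1)$ that are not K-polystable, and K-unstable ones with $\alpha=(n-1)/n$. For $n\ge 3$, every rational number in $(0,n/(n+1))$ is now known to be the $\alpha$-invariant of a K-unstable $n$-dimensional Fano variety if singularities are allowed (see \cite{Spectrum}, and also \cite{Large}). Manifolds behave differently: Fujita \cite{Fu19a} proved that a smooth Fano variety of dimension $n\ge 2$ with $\alpha=n/(n+1)$ is K-stable. So these examples leave Question~\ref{question:constant} open.

We show that the answer is negative already for a group of order six.

\begin{theorem}
\label{theorem:main}
For every sufficiently large $n$, there is a smooth K-unstable Fano variety $X$ of dimension $n$ with a faithful action of $\SS_3$ such that
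$$
\alpha_{\SS_3}(X)>1-\frac{7}{\sqrt[3]{n}}.
$$
In particular, $X$ has no K\"ahler--Einstein metric.
\end{theorem}

\begin{proof}
Combine the case $j=1$ of Theorem~\ref{theorem:final} with Theorem~\ref{theorem:valuative}.
\end{proof}

\begin{corollary}
Let $c<1$. Theorems~\ref{theorem:Tian} and~\ref{theorem:Rubinstein} both become false if their hypotheses are replaced by $\alpha_G(X)>c$, even for $G=\SS_3$.
\end{corollary}

The group can be removed at the cost of mild singularities.

\begin{theorem}
\label{theorem:no-group}
For every sufficiently large $n$, each of the following classes contains a K-unstable Fano variety $Y$ of dimension $n$ with $\alpha(Y)>1-7/\sqrt[3]{n}$:
\begin{itemize}
\item varieties whose singularities are terminal quotient singularities by groups of order $2$ or $3$,
\item varieties that have a crepant resolution.
\end{itemize}
\end{theorem}

\begin{proof}
See Corollaries~\ref{corollary:quotient} and~\ref{corollary:crepant}.
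\end{proof}

We do not determine the best constant in Theorem~\ref{theorem:Tian} for a fixed dimension. Nor do we answer Question~\ref{question:constant} for the trivial group: the manifolds in Theorem~\ref{theorem:main} have $\alpha(X)\le 1/2$ by Remark~\ref{remark:half}. Thus we are left with

\begin{question}
Is every smooth Fano variety with $\alpha(X)>1/2$ K\"ahler--Einstein?
\end{question}

Our manifolds are towers
$$
X\longrightarrow Q\longrightarrow B\longrightarrow\P^d.
$$
Here $B$ is the blow up of a point in $\P^{d+1}$, polarized by the quadrics through that point. For large $d$ its exceptional divisor is very close to being destabilizing. Double hyperplanes keep the threshold of $B$ at $1/2$, and the only task of the group is to exclude them. The variety $Q$ is a family of hypersurfaces over $B$. Passing to $Q$ makes the exceptional divisor destabilizing, and it lowers the threshold only slightly. Finally, $X$ is a family of hypersurfaces of index one over $Q$. This step turns the polarization into the anticanonical one, and it applies to a wide class of polarized manifolds (see Theorem~\ref{theorem:transfer}).

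The paper is arranged as follows. Section~\ref{section:preliminaries} recalls the results that we need. In Section~\ref{section:fibrations} we estimate thresholds of families of hypersurfaces and prove Theorem~\ref{theorem:transfer}. We construct $Q$ in Section~\ref{section:polarized}, and $X$ in Section~\ref{section:anticanonical}. Appendix~\ref{section:appendix} treats the fibres of $Q\to B$.

We use the same symbol for a divisor class and its pull-backs. The symbol $\P(V)$ stands for the space of lines in a vector space $V$.

\section{Preliminaries}
\label{section:preliminaries}

We refer to \cite{Ko97} for singularities of pairs, and to \cite{La04} for volumes and multiplier ideals.

Let $X$ be a variety with Kawamata log terminal (klt) singularities, and let $L$ be a big $\Q$-Cartier $\Q$-divisor on it. For a prime divisor $T$ over $X$, write $A_X(T)$ for its log discrepancy, and put
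$$
S_L(T)=\frac{1}{\vol(L)}\int_0^\infty\vol(L-tT)\,dt.
$$

\begin{theorem}[\cite{Fu19b}, \cite{Li17}, \cite{Be16}]
\label{theorem:valuative}
Let $X$ be a klt Fano variety. If $S_{-K_X}(T)>A_X(T)$ for some prime divisor $T$ over $X$, then $X$ is K-unstable and has no K\"ahler--Einstein metric.
\end{theorem}

\begin{remark}
\label{remark:lct}
Let $L$ and $L'$ be big classes invariant under a finite group~$G$. Averaging divisors over $G$ gives the following.
\begin{enumerate}
\item If $cL-L'$ is $\Q$-linearly equivalent to an effective $\Q$-divisor, where $c\in\Q_{>0}$, then $\lct(X,L',G)\ge\lct(X,L,G)/c$.
\item Let $D\qlin L$ be effective but not necessarily invariant. If $\lambda\,\ord_{g(T)}(D)>A_X(T)$ for all $g\in G$, then $\lct(X,L,G)<\lambda$.
\end{enumerate}
Note also that if $L$ is ample and $0<\lambda<\lct(X,L)$, then $(X,\lambda D)$ is klt for every effective $D\qlin L$. Indeed, this pair stays log canonical after adding a small multiple of an ample divisor through any given proper subvariety.
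\end{remark}

The next lemma is a standard use of vanishing (cf. \cite[\S 2]{ChSh11}).

\begin{lemma}
\label{lemma:codimension}
Let $D$ be an effective $\Q$-divisor on $\P^N$. Then every irreducible component of the non-klt locus of $(\P^N,D)$ has codimension at most $\deg(D)$.
\end{lemma}

\begin{proof}
Suppose that some component has codimension $s>\deg(D)$. Let $\Pi$ be a general linear subspace of dimension $s$, and let $\mathcal{J}$ be the multiplier ideal of $(\Pi,D\vert_\Pi)$. The subscheme $Z$ defined by $\mathcal{J}$ has an isolated point, so that $H^0(\OO_Z(-1))\ne 0$. Nadel vanishing \cite[Theorem~9.4.8]{La04} gives $H^1(\mathcal{J}(-1))=0$. This contradicts $H^0(\OO_\Pi(-1))=0$.
\end{proof}

\begin{corollary}
\label{corollary:projective-space}
One has $\lct(\P^d,\OO(1))=1$. If $G$ acts on $\P^d$ without invariant hyperplanes, then $\lct(\P^d,\OO(2),G)\ge 1$.
\end{corollary}

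\begin{proof}
The first assertion is immediate from Lemma~\ref{lemma:codimension}. Let $D$ be an invariant effective $\Q$-divisor of degree less than $2$. By the same lemma, the non-klt locus of $(\P^d,D)$ is the union of the components of $D$ with coefficient at least $1$. So it is either empty or an invariant hyperplane.
\end{proof}

We also need a theorem of Pukhlikov. We state it in a weak form; the bound on the codimension in \cite{Pu15} is quadratic in $M$.

\begin{theorem}[\cite{Pu15}]
\label{theorem:Pukhlikov}
There is an integer $M_0$ with the following property. For every $M\ge M_0$, the linear system $|\OO_{\P^M}(M)|$ has a closed subset of codimension at least $M$ such that every hypersurface $F$ outside this subset has factorial terminal singularities and satisfies $\lct(F,\OO_F(1))=1$.
\end{theorem}

\section{Fibrations in hypersurfaces}
\label{section:fibrations}

Let $\pi\colon X\to B$ be a flat morphism of smooth varieties whose fibres are normal and connected. Let $T$ be a prime divisor over $B$. Choose a birational morphism $B'\to B$ such that $B'$ is smooth and contains $T$, and put $X'=X\times_BB'$. Then $X'$ is a normal Gorenstein variety birational to $X$. The pull-back of $T$ to $X'$ is a prime Cartier divisor, which we denote by $T_X$. The relative dualizing sheaf commutes with base change, so $K_{X'/X}$ is the pull-back of $K_{B'/B}$. Hence
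\begin{equation}
\label{equation:discrepancy}
A_X(T_X)=A_B(T).
\end{equation}

The following lemma is a variant of the product theorems of Pukhlikov \cite{Pu05} and Hwang \cite{Hw07}.

\begin{lemma}
\label{lemma:vertical}
Let $L$ be a $\pi$-ample $\Q$-divisor, and let $D\qlin L$ be effective. Let $\lambda$ be a positive rational number such that $\lambda<\lct(F,L\vert_F)$ for every fibre $F$ of $\pi$. If $(X,\lambda D)$ is not log canonical, then
$$
\lambda\,\ord_{T_X}(D)>A_B(T)
$$
for some prime divisor $T$ over $B$.
\end{lemma}

\begin{proof}
Let $v$ be a divisorial valuation such that $\lambda v(D)>A_X(v)$. The restriction of $(X,\lambda D)$ to a general fibre is klt. So the pair is klt near this fibre, and the center of $v$ does not dominate $B$. Thus $v$ is non-trivial on $\C(B)$. By Abhyankar's inequality, its restriction to $\C(B)$ is a multiple of $\ord_T$ for a prime divisor $T$ over $B$.

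Take $B'$ and $X'$ as above. Put $\mu=\ord_{T_X}(D)$, and write the pull-back of $D$ to $X'$ as $\mu T_X+D'$. Let $b$ be a general point of $T$, and let $F$ be the fibre over it. Near $F$, the crepant pull-back of $(X,\lambda D)$ is the pair
\begin{equation}
\label{equation:crepant}
\Big(X',\ \big(1+\lambda\mu-A_B(T)\big)T_X+\lambda D'\Big).
\end{equation}

The divisor $D'$ is effective and $\Q$-Cartier, it does not contain $F$, and $D'\vert_F\qlin L\vert_F$. So $(F,\lambda D'\vert_F)$ is klt. Apply inversion of adjunction \cite[Theorem~7.5]{Ko97} successively to the preimages of a full flag of smooth germs $b\subset\dots\subset T\subset B'$. It shows that $(X',T_X+\lambda D')$ is log canonical near $F$, and hence over a neighborhood of the generic point of $T$.

If $\lambda\mu\le A_B(T)$, then the pair \eqref{equation:crepant} is log canonical over this neighborhood too. This is impossible, because the center of $v$ on $X'$ dominates $T$.
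\end{proof}

When the fibres are hypersurfaces, one can move $D$ down to the base.

\begin{theorem}
\label{theorem:descent}
Let a finite group $G$ act on a smooth variety $B$ and on $\P^N$, where $N\ge 2$, and let $H$ be the hyperplane class of $\P^N$. Let $X\subset B\times\P^N$ be a smooth $G$-invariant divisor of class $\Delta+aH$, where $\Delta$ is a divisor on $B$. Suppose that every fibre $F$ of $X\to B$ is a normal hypersurface with $\lct(F,H)\ge 1$. Then
$$
\lct\big(X,L+H,G\big)\ge\min\Big\{1,\ \lct\Big(B,L+\frac{1}{a}\Delta,G\Big)\Big\}
$$
for every nef and big $\Q$-divisor $L$ on $B$ whose class is $G$-invariant.
\end{theorem}

\begin{proof}
Let $\Phi$ be the equation of $X$. It is a form of degree $a$ on $\P^N$ whose coefficients are sections of $\Delta$ without common zeros. So $|\Delta|$ is base point free.

Assume first that $L$ is ample. Let $D\qlin L+H$ be effective and $G$-invariant, and suppose that $(X,\lambda D)$ is not log canonical for some rational $\lambda<1$. Take $T$ as in Lemma~\ref{lemma:vertical}, and put $\mu=\ord_{T_X}(D)$. For a large and divisible $m$, the divisor $mD$ is cut out by a form $s$ of degree $m$ on $\P^N$ whose coefficients are sections of $mL$.

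Restrict $\Phi$ and $s$ to a general line $\ell\subset\P^N$, and take the resultant of these two binary forms:
$$
\mathrm{Res}\big(\Phi\vert_\ell,s\vert_\ell\big)\in H^0\big(B,\OO_B(m\Delta+amL)\big).
$$
This section is not zero, because the common zeros of $\Phi$ and $s$ over a general point of $B$ have codimension $2$ in $\P^N$. Dividing its divisor by $am$, we get an effective $\Q$-divisor $D_B\qlin L+\Delta/a$.

Let $\mathcal{R}$ be the valuation ring of $T$, and let $\tau$ be a uniformizer. Trivialize $\Delta$ and $mL$ over $\mathcal{R}$. Then $s/\tau^{m\mu}$ is a regular section of $\OO(m)$ on the normal hypersurface $\{\Phi=0\}\subset\P^N_{\mathcal{R}}$, and it lifts to $\P^N_{\mathcal{R}}$. Thus $s=\tau^{m\mu}s'+\Phi s''$ for some forms $s'$ and $s''$ over $\mathcal{R}$, so that
$$
\mathrm{Res}\big(\Phi\vert_\ell,s\vert_\ell\big)=\tau^{am\mu}\,\mathrm{Res}\big(\Phi\vert_\ell,s'\vert_\ell\big).
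$$
Hence $\ord_T(D_B)\ge\mu$. Since $D$ is invariant, the same argument gives $\ord_{g(T)}(D_B)\ge\mu$ for all $g\in G$. By Remark~\ref{remark:lct}(2), we have $\lct(B,L+\Delta/a,G)<\lambda$. This proves the theorem for ample $L$.

In general, apply this to $L+\eta L'$, where $L'$ is an invariant ample divisor and $\eta\in\Q_{>0}$. Then let $\eta$ tend to $0$ and use Remark~\ref{remark:lct}(1).
\end{proof}

Now we can pass from polarized varieties to Fano varieties.

\begin{theorem}
\label{theorem:transfer}
Let a finite group $G$ act on a smooth variety $Q$ of dimension $q$, and let $L$ be a nef and big Cartier divisor on $Q$. Put $\Delta=-K_Q-L$. Suppose that $\OO_Q(\Delta)$ has a $G$-linearization for which it is generated by invariant sections. Let $c$ be a positive integer such that $|cL-\Delta|\ne\varnothing$.

Then for every $M>\max\{q,M_0\}$ there is a smooth $G$-variety $X$ of dimension $q+M-1$ and an equivariant flat morphism $X\to Q$ with normal connected fibres such that
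\begin{enumerate}
\item $-K_X$ is nef and big, and it is ample if $L$ is ample;
\item one has
$$
\lct(X,-K_X,G)\ge\min\Big\{1,\ \frac{M}{M+c}\,\lct(Q,L,G)\Big\};
$$
\item for every prime divisor $T$ over $Q$, one has $A_X(T_X)=A_Q(T)$ and
$$
S_{-K_X}(T_X)\ge\frac{S_L(T)}{1+qc/M^2}.
$$
\end{enumerate}
\end{theorem}

\begin{proof}
Choose invariant sections $\psi_0,\ldots,\psi_q$ of $\OO_Q(\Delta)$ without common zeros, and general forms $F_0,\ldots,F_q$ of degree $M$ on $\P^M$. Let $G$ act trivially on $\P^M$, and put
$$
X=\big\{\psi_0F_0+\ldots+\psi_qF_q=0\big\}\subset Q\times\P^M.
$$
Then $X$ is smooth by Bertini's theorem. Since $q<M$, the linear system spanned by $F_0,\ldots,F_q$ misses the closed subset in Theorem~\ref{theorem:Pukhlikov}. So that theorem applies to every fibre of $X\to Q$.

Let $\Xi$ be the hyperplane class of $\P^M$. By adjunction, $-K_X\sim L+\Xi$. Assertion (2) follows from Theorem~\ref{theorem:descent} and Remark~\ref{remark:lct}(1).

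Put $\kappa=M\binom{q+M-1}{q}$. For a nef $\Q$-divisor $\Theta$ on $Q$, the volume of $\Theta+\Xi$ on $X$ is
\begin{equation}
\label{equation:volume}
(\Theta+\Xi)^{q+M-1}\cdot(\Delta+M\Xi)=\kappa\Big(\Theta^q+\frac{q}{M^2}\,\Theta^{q-1}\cdot\Delta\Big).
\end{equation}
Taking $\Theta=L$ and using $0\le L^{q-1}\cdot\Delta\le cL^q$, we get
$$
0<\vol(-K_X)\le\kappa\Big(1+\frac{qc}{M^2}\Big)\vol(L).
$$
This gives (1).

Formula \eqref{equation:volume} stays true after a base change to any smooth birational model $Q'\to Q$. By Fujita approximation \cite[Theorem~11.4.4]{La04}, it implies that $\vol(\Theta+\Xi)\ge\kappa\,\vol(\Theta)$ for every big $\Q$-divisor $\Theta$ on $Q'$. Hence
$$
\vol(-K_X-tT_X)\ge\kappa\,\vol(L-tT)
$$
for all $t\ge 0$. Integrating and using \eqref{equation:discrepancy}, we get (3).
\end{proof}

\section{Polarized case}
\label{section:polarized}

Fix an integer $a\ge 74$ such that $a\equiv 2\pmod 6$. Put
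$$
m=4(a+2),\qquad N=2m=8a+16,\qquad k=12a^2+1,\qquad d=2k-1.
$$
Let $w,u_1,v_1,\ldots,u_m,v_m$ be coordinates on $\P^N$, and let $\omega$ be a primitive cube root of unity. The substitutions
$$
(w,u_i,v_i)\mapsto(w,\omega u_i,\omega^2v_i),\qquad (w,u_i,v_i)\mapsto(w,v_i,u_i)
$$
generate the group $\SS_3$. Denote its two-dimensional irreducible representation by $U$. The form
$$
f=w^a+\sum_{i=1}^m u_iv_i\big(u_i^{a-2}+v_i^{a-2}\big)
$$
is $\SS_3$-invariant. It defines a smooth hypersurface, because the binary forms in the sum have no multiple factors.

\begin{lemma}
\label{lemma:linear-system}
The space of forms of degree $a$ on $\P^N$ has a subrepresentation $V\cong U^{\oplus k}$ such that
\begin{enumerate}
\item the forms in $\C f\oplus V$ have no common zeros in $\P^N$,
\item for every non-zero form in $\C f\oplus V$, the common zeros of its partial derivatives have codimension at least $a+2$ in $\P^N$.
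\end{enumerate}
\end{lemma}

\begin{proof}
The subrepresentations isomorphic to $U^{\oplus k}$ are parametrized by a Grassmannian, and both conditions are open. So it is enough to satisfy them one at a time.

Since $3$ does not divide $a$, a monomial of degree $a$ in the variables $u_i$ and the same monomial in the variables $v_i$ span a copy of $U$. As $k\ge m$, we can choose $V$ containing all $u_i^a$ and $v_i^a$. Then (1) holds.

For (2), split the pairs $(u_i,v_i)$ into $a+2$ blocks $z_1,\ldots,z_{a+2}$ of four pairs each. Then $f=w^a+\sum_l f_0(z_l)$ for an invariant form $f_0$ in eight variables. The forms of degree $a$ in one block contain at least $\binom{a+3}{3}\ge k$ copies of $U$. Let $V_0$ be a sum of $k$ of them, and let $V$ consist of the forms $\sum_l\varphi(z_l)$ with $\varphi\in V_0$. A non-zero element of $\C f\oplus V$ can be written as
$$
\beta w^a+\sum_{l=1}^{a+2}(\beta f_0+\varphi)(z_l),
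$$
where $\beta\in\C$ and $\beta f_0+\varphi\ne 0$. The vanishing of its partial derivatives imposes a non-trivial condition on each of the $a+2$ blocks, which gives (2).
\end{proof}

Fix such a $V$. Let $B$ be the blow up of $\P(\C f\oplus V)\cong\P^{d+1}$ at the point $[f]$. Projection from this point gives an $\SS_3$-equivariant $\P^1$-bundle
$$
B\longrightarrow\P(V)\cong\P^d.
$$
Let $P$, $R$ and $H$ be the hyperplane classes of $\P^{d+1}$, $\P^d$ and $\P^N$, respectively. The exceptional divisor of $B$ has class $P-R$, and $-K_B\sim 2P+dR$.

Let $Q\subset B\times\P^N$ be the pull-back of the universal hypersurface over $\P(\C f\oplus V)$. It is an $\SS_3$-invariant divisor of class $P+aH$, and its dimension is $q=N+d$. By Lemma~\ref{lemma:linear-system}(1), the universal hypersurface is a projective bundle over $\P^N$, so it is smooth. Its projection to $\P^{d+1}$ is smooth over a neighborhood of $[f]$. Hence $Q$ is smooth. By adjunction,
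\begin{equation}
\label{equation:canonical}
-K_Q\sim P+dR+(N+1-a)H.
\end{equation}

Let $E\subset Q$ be the preimage of the exceptional divisor of $B$. Then
$$
E\cong\P^d\times\{f=0\},\qquad E\sim P-R,\qquad P\vert_E\sim 0.
$$

We treat two polarizations at once. For $j\in\{0,1\}$, put
$$
L_j=P+jR+H.
$$
Then $L_0$ is nef and big, and $L_1$ is ample. Let $G_0$ be the trivial group, and let $G_1=\SS_3$.

\begin{lemma}
\label{lemma:base}
One has $\lct(B,P+jR,G_j)\ge 1$.
\end{lemma}

\begin{proof}
Let $D\qlin P+jR$ be effective and $G_j$-invariant. Suppose that $(B,\lambda D)$ is not log canonical for some rational $\lambda<1$. The divisor $D$ has degree $1$ on the fibres of $B\to\P^d$. By Lemma~\ref{lemma:vertical}, there is a prime divisor $T$ over $\P^d$ such that $\lambda\mu>A_{\P^d}(T)$, where $\mu=\ord_{T_B}(D)$.

A general member of $|P|$ is a section of $B\to\P^d$. The restriction of $D$ to it is an effective $\Q$-divisor of degree $1+j$ on $\P^d$. This divisor has order at least $\mu$ along $g(T)$ for every $g\in G_j$. Thus $\lct(\P^d,\OO(1+j),G_j)<1$ by Remark~\ref{remark:lct}(2). Since $\P(V)$ has no $\SS_3$-invariant hyperplanes, this contradicts Corollary~\ref{corollary:projective-space}.
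\end{proof}

\begin{lemma}
\label{lemma:Q-lct}
One has $\lct(Q,L_j,G_j)\ge a/(a+1)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:linear-system}(2) and Theorem~\ref{theorem:small-degree}, the fibres of $Q\to B$ satisfy the hypothesis of Theorem~\ref{theorem:descent}. Therefore
$$
\lct(Q,L_j,G_j)\ge\min\Big\{1,\ \lct\Big(B,\frac{a+1}{a}P+jR,G_j\Big)\Big\}.
$$
It remains to use Remark~\ref{remark:lct}(1) and Lemma~\ref{lemma:base}.
\end{proof}

\begin{lemma}
\label{lemma:Q-unstable}
One has $S_{L_j}(E)\ge 1+1/(36a^2)$.
\end{lemma}

\begin{proof}
Put $\nu(t)=\vol(L_j-tE)$. On $Q$ we have $H^{N+1}=R^{d+1}=0$ and $H^N\cdot R^d=1$. Since $L_j-E\sim H+(1+j)R$, we get
$$
\nu(1)=\binom{q}{d}(1+j)^d.
$$

The form $f$ vanishes on $E$ but not on $Q$, so that $|aH-E|\ne\varnothing$. Thus for $0\le s\le 1/a$ one has
$$
\nu(1+s)\ge\vol\big((1-as)H+(1+j)R\big)=(1-as)^N\nu(1).
$$
Since $N+1\le 9a$, this gives
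\begin{equation}
\label{equation:gain}
\int_1^\infty\nu(t)\,dt\ge\frac{\nu(1)}{a(N+1)}\ge\frac{\nu(1)}{9a^2}.
\end{equation}

Now let $0\le t\le 1$. Then $L_j-tE\equiv H+(1-t)P+(j+t)R$ is nef, and its restriction to $E$ is $H+(j+t)R$. Using $q\binom{q-1}{d}=N\binom{q}{d}$, we get
$$
-\nu'(t)=q\,(L_j-tE)^{q-1}\cdot E=aN\Big(\frac{j+t}{j+1}\Big)^d\nu(1)\le 9a^2\Big(\frac{1+t}{2}\Big)^d\nu(1).
$$
We integrate this inequality, and we enlarge the interval to $[-1,1]$ on the right hand side. Since $d\ge 24a^2$, we obtain
\begin{equation}
\label{equation:total}
\nu(0)\le\nu(1)+\frac{18a^2}{d+1}\,\nu(1)\le\frac74\,\nu(1).
\end{equation}
In the same way,
\begin{equation}
\label{equation:loss}
\nu(0)-\int_0^1\nu(t)\,dt=-\int_0^1(1-t)\nu'(t)\,dt\le\frac{36a^2\,\nu(1)}{(d+1)(d+2)}\le\frac{\nu(1)}{16a^2}.
\end{equation}
The inequalities \eqref{equation:gain}, \eqref{equation:total} and \eqref{equation:loss} give
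$$
S_{L_j}(E)-1\ge\frac{\nu(1)}{\nu(0)}\Big(\frac{1}{9a^2}-\frac{1}{16a^2}\Big)\ge\frac{1}{36a^2},
$$
as required.
\end{proof}

\section{Anticanonical case}
\label{section:anticanonical}

As before, $G_0$ is trivial and $G_1=\SS_3$.

\begin{theorem}
\label{theorem:final}
Let $j\in\{0,1\}$, and let $n$ be sufficiently large. Then there are a smooth $n$-dimensional variety $X_j$ with a faithful action of $G_j$ and an invariant prime divisor $E_j\subset X_j$ such that
$$
\lct\big(X_j,-K_{X_j},G_j\big)>1-\frac{7}{\sqrt[3]{n}},\qquad S_{-K_{X_j}}(E_j)>1=A_{X_j}(E_j).
$$
The divisor $-K_{X_0}$ is nef and big, and the divisor $-K_{X_1}$ is ample.
\end{theorem}

\begin{proof}
Let $a$ be the largest integer such that $a\equiv 2\pmod 6$ and $151a^3\le n$. As $n$ is large, we have $a\ge 74$. Take $Q$, $L_j$ and $E$ from Section~\ref{section:polarized}. By \eqref{equation:canonical}, we have
$$
\Delta_j=-K_Q-L_j\sim(24a^2+1-j)R+(7a+16)H,
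$$
so that $|\Delta_j|$ is base point free. If $j=1$, then both coefficients are divisible by $6$. Thus $\OO_Q(\Delta_1)$ is the sixth power of a globally generated $\SS_3$-linearized line bundle. It is generated by the invariant sections $\prod_{g\in\SS_3}g^*s$, where $s$ runs through the sections of that line bundle.

Put $c=25a^2$ and $M=n-q+1$. Then $|cL_j-\Delta_j|\ne\varnothing$, and
$$
q=24a^2+8a+17\le 25a^2,\qquad M>150a^3.
$$
Let $X_j\to Q$ be given by Theorem~\ref{theorem:transfer}, and let $E_j$ be the preimage of $E$. The group $G_j$ acts faithfully on $X_j$, because it does so on $\P(V)$. We have
$$
\frac{qc}{M^2}<\frac{625a^4}{22500a^6}=\frac{1}{36a^2}.
$$
Hence $S_{-K_{X_j}}(E_j)>1$ by Lemma~\ref{lemma:Q-unstable}. Since $c/M<1/(6a)$, Lemma~\ref{lemma:Q-lct} gives
$$
\lct\big(X_j,-K_{X_j},G_j\big)\ge\frac{M}{M+c}\cdot\frac{a}{a+1}>1-\frac{7}{6a}.
$$
Finally, $6a>\sqrt[3]{n}$ for large $n$, because $151(a+6)^3>n$ and $151<6^3$.
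\end{proof}

\begin{corollary}
\label{corollary:quotient}
The quotient $Y=X_1/\SS_3$ is a K-unstable Fano variety with $\alpha(Y)>1-7/\sqrt[3]{n}$. Its singularities are terminal quotient singularities by groups of order $2$ or $3$.
\end{corollary}

\begin{proof}
The morphism $X_1\to\P(V)$ is flat and equivariant. The group $\SS_3$ has no fixed points in $\P(V)$, so all stabilizers in $X_1$ have order at most $3$. A non-trivial element of $\SS_3$ has two eigenspaces of dimension $k$ in $V$. Hence its fixed locus in $X_1$ has codimension at least $k>3$. By the Reid--Tai criterion, the singularities of $Y$ are terminal.

The quotient map is \'etale in codimension one. So $Y$ is a Fano variety, and $\alpha(Y)=\alpha_{\SS_3}(X_1)$ by \cite[Proposition~3.16]{Ko97}. The divisor $E_1$ is the pull-back of a prime divisor $E_Y\subset Y$. Pulling back multiplies all volumes by $6$, so that $S_{-K_Y}(E_Y)=S_{-K_{X_1}}(E_1)>1$. Now apply Theorem~\ref{theorem:valuative}.
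\end{proof}

\begin{corollary}
\label{corollary:crepant}
The anticanonical model $Y$ of $X_0$ is a K-unstable Fano variety with $\alpha(Y)>1-7/\sqrt[3]{n}$, and $X_0\to Y$ is a crepant resolution.
\end{corollary}

\begin{proof}
The divisor $-K_{X_0}\sim P+H+\Xi$ is big and base point free. So $X_0\to Y$ is a crepant birational morphism. Such a morphism preserves log discrepancies, the numbers $S_{-K}(T)$, and the global log canonical threshold of the anticanonical class. It remains to apply Theorems~\ref{theorem:final} and~\ref{theorem:valuative}.
\end{proof}

\begin{remark}
\label{remark:half}
One has $-K_{X_1}\sim E_1+2R+H+\Xi$, and the classes $R$, $H$ and $\Xi$ are effective. Hence $\alpha(X_1)\le 1/2$. So our proof of Theorem~\ref{theorem:main} does need the group.
\end{remark}

\appendix

\section{Hypersurfaces of small degree}
\label{section:appendix}

Let $F\subset\P^N$ be a hypersurface of degree $a\ge 2$, and let $H$ be the hyperplane class. The next lemma and its proof are due to Pukhlikov \cite{Pu02}. We recall the argument to show that $F$ only has to be smooth along the curve.

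\begin{lemma}
\label{lemma:multiplicity}
Suppose that $F$ is normal. Let $D\qlin H$ be an effective $\Q$-divisor on $F$, and let $C\subset F$ be an irreducible curve disjoint from $\mathrm{Sing}(F)$. Then $\mult_C(D)\le 1$.
\end{lemma}

\begin{proof}
Choose $r$ such that $rD$ is cut out by a form $s$ of degree $r$, and put $\mu=\mult_C(rD)$. Fix a point $z\in C$, and then take a general point $p\in\P^N$. The lines joining $p$ to the points of $C$ form a ruled surface $\Sigma$ over the normalization of $C$. Let $\phi\colon\Sigma\to\P^N$ be the natural map, and let $C_0\subset\Sigma$ be the section given by $C$. Then $C_0\sim\phi^*H$ and
$$
\phi^*F=C_0+\Gamma,
$$
where $\Gamma\sim(a-1)C_0$ is effective.

The intersection $\Gamma\cap C_0$ is cut out by the polar of $F$ with respect to $p$. The polars have no base points on $C$. So $\Gamma\cap C_0$ is finite, and it lies over smooth points of $C$ different from $z$.

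Since $p\notin F$, the divisor $\Gamma$ contains no fibres. Thus every component $\Gamma_i$ of $\Gamma$ meets a fibre over $z$ away from $C_0$. The line through $p$ and $z$ meets $\mathrm{Supp}(D)$ at most in $z$. Hence $s$ does not vanish identically on $\Gamma_i$.

At the image of a point of $\Gamma_i\cap C_0$, both $F$ and $C$ are smooth. So there $s\vert_F$ lies in the $\mu$-th power of the ideal of $C$. Counting the zeros of $s$ on the normalization of $\Gamma_i$, we get $r\,C_0\cdot\Gamma_i\ge\mu\,C_0\cdot\Gamma_i$. As $C_0\cdot\Gamma=(a-1)\deg(C)>0$, this gives $\mu\le r$.
\end{proof}

\begin{theorem}
\label{theorem:small-degree}
Suppose that $N>a$, and that the singular locus of the scheme $F$ has codimension at least $a+2$ in $\P^N$. Then $F$ is normal and $\lct(F,H)\ge 1$.
\end{theorem}

\begin{proof}
The hypersurface $F$ is normal by Serre's criterion. Let $D\qlin H$ be an effective $\Q$-divisor on $F$. It is the restriction of an effective $\Q$-divisor $\overline{D}$ of degree $1$ on $\P^N$. By adjunction, it is enough to prove that $(\P^N,F+\overline{D})$ is log canonical.

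Suppose that it is not. Then $(\P^N,\lambda(F+\overline{D}))$ is not klt for some rational $\lambda<1$. Let $Z$ be an irreducible component of its non-klt locus. By Lemma~\ref{lemma:codimension}, we have $\dim(Z)\ge N-a$. Moreover, $Z\subset F$, because $(\P^N,\lambda\overline{D})$ is klt. Cutting $Z$ by general hyperplanes, we find a curve $C\subset Z$ disjoint from $\mathrm{Sing}(F)$.

By Lemma~\ref{lemma:multiplicity}, the divisor $D$ has multiplicity at most $1$ at a general point of $C$. So $(F,\lambda D)$ is klt at this point. By inversion of adjunction, $(\P^N,F+\lambda\overline{D})$ is purely log terminal there. This contradicts $C\subset Z$.
\end{proof}

\end{document}
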